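\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{oprob}[propo]{Open problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\bad}{bad}
\DeclareMathOperator{\St}{Stab}

\title[Terao's conjecture for points on a cubic]
{Terao's conjecture holds for\\ arrangements dual to points on a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
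We prove Terao's conjecture, over every field and for any number of hyperplanes, for the arrangements of rank three whose normal vectors lie on a cubic curve. This class contains all triangular arrangements, in particular all subarrangements of the monomial reflection arrangements of rank three. The main tool is a structure theorem for the extremal cases of Pollard's inequality.
\end{abstract}

\maketitle

\section{Introduction}

An arrangement of hyperplanes $\Ac$ is free if its module of derivations $D(\Ac)$ is free, see Section \ref{prel}. The degrees of a basis are then the roots of the characteristic polynomial \cite[Thm.\ 4.137]{OT}, so they can be read off from the intersection lattice $L(\Ac)$. The main question of the subject is whether the lattice also detects freeness.

\begin{oprob}[Terao]\label{terao}
Let $\Ac,\Bc$ be arrangements over a field $K$ with $L(\Ac)\cong L(\Bc)$. If $\Ac$ is free, is $\Bc$ free?
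\end{oprob}

Tsujie \cite{Ts} recently showed that the answer is `no' for $K=\mathbb{F}_{121}$. In characteristic zero the problem is open, even in rank three. There the answer is `yes' for up to $14$ lines over any field \cite{BK} and for up to $18$ lines over $\CC$ \cite{AS}. It is also `yes' in the presence of a point of very large multiplicity \cite[Thm.\ 6.3]{DIM} or of a line with very many intersection points \cite{Abe}.

Two stronger conjectures have been proposed as routes to Problem \ref{terao}, and both are false. Yoshinaga \cite{Y} suggested that a free arrangement is inductively free or rigid; this was disproved by Cuntz \cite{C}. The `generalized Terao conjecture' stated that the generic splitting type of the logarithmic bundle is combinatorial; this was disproved by Anghel, Anghel and Stan \cite{AAS}.

The examples of \cite{AAS} are \emph{triangular}: each line passes through a vertex of a fixed triangle. Marchesi and Vall\`es \cite{MV} introduced this class as a test case for Problem \ref{terao}, which they left open for it. The class contains all subarrangements of the reflection arrangements of the groups $G(N,1,3)$. It also contains infinitely many free arrangements which are not inductively free (Section \ref{examples}). We solve the problem for this class and for a larger one.

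\begin{theor}\label{main}
Let $K$ be any field and let $\Ac$ be an arrangement in $K^3$ whose normal vectors lie on a cubic curve, possibly reducible. Let $\Bc$ be any arrangement in $K^3$ with $L(\Bc)\cong L(\Ac)$. Then $\Ac$ is free if and only if $\Bc$ is free.
\end{theor}

The essential case is that of a \emph{complete} triangular arrangement, one which contains the three sides of its triangle. Here we can say more. Write $\mdr(\Ac)$ for the least degree of a derivation in $D(\Ac)$ which is not a multiple of the Euler derivation.

\begin{theor}\label{complete}
Let $\Ac$ be a complete triangular arrangement over $K$.
\begin{enumerate}
\item If all roots of the characteristic polynomial of $\Ac$ are real, then $\mdr(\Bc)=\mdr(\Ac)$ for every line arrangement $\Bc$, over any field, with $L(\Bc)\cong L(\Ac)$.
\item If $\Ac$ is free and $K$ is algebraically closed, then $\Ac$ is recursively free.
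\end{enumerate}
\end{theor}

The hypothesis in (1) says that a certain discriminant is nonnegative. It is sharp: (1) fails for the next possible value, $-3$, by \cite{AAS}. Part (2) fails for general line arrangements \cite{CH}, \cite{C}.

For a complete triangular arrangement, the roots are real exactly when Pollard's inequality \cite{Pol} for three finite subsets of $K^*$ is violated or is an equality. Its equality cases in groups of prime order were found in \cite{NOOS}. For general abelian groups, the structure theorems in \cite{Gr}, \cite{GW} require a violation by a definite amount. We need all violations and also the case of equality, and we treat them in Section \ref{extremal}.

We use vector bundles on $\PP^2$ to produce a gap in the representation function, and then Dyson's transform as in \cite{Pol}. Covering a set by periodic subsets is Kneser's idea, and our pairing of cosets is modelled on DeVos' proof of Kneser's theorem \cite{DeV}. The method depends on the group law of the cubic, and it does not settle Problem \ref{terao} for arbitrary arrangements in characteristic zero.

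\section{Preliminaries}\label{prel}

\subsection{Arrangements}
We follow \cite{OT}. Freeness and $\mdr$ do not change under field extensions, so all fields will be algebraically closed. Arrangements of rank at most two are free. We view an arrangement $\Ac$ of rank three as a set of $n$ lines in $\PP^2$. Let $m_p$ be the number of lines through a point $p$, and $n_\ell$ the number of intersection points on a line $\ell$. The characteristic polynomial is $(x-1)\chi_0(x)$, where
\[ \chi_0(x)=x^2-(n-1)x+\sum_p (m_p-1)-(n-1) \]
and $p$ runs over the intersection points.

Let $S=K[x,y,z]$ and let $\theta_E$ be the Euler derivation. Then $D(\Ac)/S\theta_E$ is the module of sections of a vector bundle of rank two with $c_1=1-n$ and $c_2=\chi_0(0)$, see \cite{Sch}. The Chern classes are the same in every characteristic, because the cokernel of $\Oc^3\to\bigoplus_{\ell}\Oc_\ell$ has length $\binom{m_p-1}{2}$ at $p$. The arrangement is free if and only if this bundle splits. The next lemma is the classical argument of Schwarzenberger.

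\begin{lemma}\label{bundle}
Let $\Ec$ be a vector bundle of rank two on $\PP^2$ with $c_1=-\sigma$ and $\Delta:=\sigma^2/4-c_2\ge0$. Let $e$ be minimal with $H^0(\Ec(e))\neq0$. Then $\sigma-2e\ge2\sqrt\Delta$, with equality if and only if $\Ec$ splits.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\chi(\Ec(k))=(k-\frac\sigma2+1)(k-\frac\sigma2+2)+\Delta$, which is positive for $k=\lfloor\sigma/2\rfloor$. Since $h^2(\Ec(k))=h^0(\Ec(\sigma-k-3))$, we get $e\le\sigma/2$. A nonzero section of $\Ec(e)$ has a finite zero scheme, of length $c_2(\Ec(e))=(\sigma-2e)^2/4-\Delta$. If this scheme is empty, then $\Ec$ is an extension of line bundles and splits. The converse is clear.
\end{proof}

An arrangement of rank three is \emph{recursively free} if it can be reached from $xyz=0$ by adding and deleting single lines in such a way that all intermediate arrangements are free, see \cite[Thm.\ 4.46, Def.\ 4.60]{OT}.

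\subsection{Sumsets}
Let $C$ be a finite subset of a nontrivial abelian group. It is \emph{periodic} if its stabilizer $\St(C)$ is nonzero. Put $\psi_C(h)=|(C+h)\sm C|$. We call $C$ \emph{almost periodic} if $\psi_C(h)\le1$ for some $h\ne0$. We write $r_{A,B}(\gamma)$ for the number of pairs $(\alpha,\beta)\in A\times B$ with $\alpha+\beta=\gamma$.

\begin{theor}[Kneser, see {\cite[Ch.\ 4]{Nat}}]\label{kneser}
Let all sets be finite and nonempty.
\begin{enumerate}
\item With $H=\St(A+B)$ we have $|A+B|\ge|A+H|+|B+H|-|H|$, and equality holds if $|A+B|<|A|+|B|$. In particular $|A+B|\ge|A|+|B|-1$ if $r_{A,B}$ takes the value $1$.
\item If $C=\bigcup_i C_i$, then $|C|+|\St(C)|\ge\min_i\,(|C_i|+|\St(C_i)|)$.
\end{enumerate}
\end{theor}

We call $|C|+|\St(C)|$ the \emph{weight} of $C$. By (1), the weight of $A+B$ is at least $|A|+|B|$.

\begin{theor}[{\cite[Thm.\ 5.1]{Kem}}]\label{kemperman}
Suppose that $|A+B|=|A|+|B|-1$ and that $A+B$ is not periodic. Then there are a subgroup $H\neq0$ and nonempty subsets $A_0\subseteq A$, $B_0\subseteq B$, each within one coset of $H$, with the following properties. The sets $A\sm A_0$ and $B\sm B_0$ are unions of cosets, the coset of $A_0+B_0$ has a unique representation modulo $H$, and one of the following holds.
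\begin{enumerate}
\item[(I)] $|A_0|=1$ or $|B_0|=1$.
\item[(II)] $A_0,B_0$ are progressions of length at least two with a common difference of order at least $|A_0|+|B_0|-1$.
\item[(IV)] $|A_0|,|B_0|\ge2$, and for some $\gamma$ we have $\gamma-B_0=(A_0+H)\sm A_0$ and $A_0+B_0=(\gamma+H)\sm\{\gamma\}$. Moreover $r_{A_0,B_0}$ does not take the value $1$.
\end{enumerate}
\end{theor}

Kemperman's type (III) has a periodic sumset and is therefore omitted.

\section{Triples and syzygies}

Let $G$ be an abelian group. A \emph{triple} $X=(A,B,C)$ consists of three finite subsets of $G$, of sizes $a,b,c$. We regard it as a subset of the disjoint union of three copies of $G$. Let $\bad(A,B;C)$ be the number of pairs in $A\times B$ whose sum is not in $C$, and let $T=ab-\bad(A,B;C)$. Put $r=r_{A,B}$, $\sigma=a+b+c$, $t=(a+b-c)/2$, and
\[ \Delta(X)=t^2-\bad(A,B;C)=T+\sigma^2/4-ab-bc-ca. \]

\begin{defin}
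The \emph{margin} of an element $\gamma$ of the third copy of $G$ is $\mu(\gamma)=r(\gamma)-t$. The margins in the other two copies are defined by means of the symmetries $(A,B,C)\mapsto(B,A,C)$ and $(A,B,C)\mapsto(C,-B,A)$, which preserve $\Delta$. For example, $\mu(\alpha)=|(\alpha+B)\cap C|-(b+c-a)/2$.
\end{defin}

The following rules are immediate from the definitions.
\begin{enumerate}
\item[(R1)] Inserting an element of margin $\mu$ adds $\mu+\frac14$ to $\Delta$, and deleting one adds $-\mu+\frac14$. In both cases every margin changes by $\pm\frac12$.
\item[(R2)] The margins of $\xi$ and $\xi+h$ in one copy of $G$ differ by at most $\psi(h)$, taken for either of the two other sets.
\item[(R3)] If $G$ is finite, then replacing two of the sets by their complements preserves $\Delta$. It changes the signs of the margins in these two copies and preserves those in the third.
\end{enumerate}

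\begin{defin}
A \emph{web} for $G$ consists of three families of lines $\ell_\alpha,\ell_\beta,\ell_\gamma$ in $\PP^2$, each indexed by $G$. We require that all lines are distinct, that a common point of lines from two families lies on at most one line of each family, and that $\ell_\alpha,\ell_\beta,\ell_\gamma$ are concurrent if and only if $\alpha+\beta=\gamma$.
\end{defin}

The lines $x=\alpha z$, $z=\beta y$, $x=\gamma y$ form a web for $K^*$. A finite group $G$ with two generators also has a web. Embed $G$ in a smooth complex cubic and choose points $p_1+p_2+p_3=0$ which are distinct modulo $G$. Then take the lines dual to $p_1+\alpha$, $p_2+\beta$, $p_3-\gamma$.

Given a web and a triple $X$, let $f_1,f_2,f_3$ be the products of the equations of the lines indexed by $A,B,C$. A \emph{syzygy} of $X$ is a nonzero triple of forms $(F_1,F_2,F_3)$ of equal degree with $f_i\mid F_i$ and $F_1+F_2+F_3=0$. Let $e(X)$ be the least degree of a syzygy, and put
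\[ s(X)=\sigma-2e(X). \]
The $f_i$ cut out $T$ reduced points. So the syzygies are the sections of a bundle of rank two with $c_1=-\sigma$ and $c_2=ab+bc+ca-T$. By Lemma \ref{bundle}, $s(X)\ge2\sqrt{\Delta(X)}$ whenever $\Delta(X)\ge0$.

Deleting an element changes $s$ by $\pm1$. Two syzygies $F,F'$ whose degrees add up to less than $\sigma$ are proportional, since $f_1f_2f_3$ divides $F_1F_2'-F_2F_1'$.

\begin{lemma}\label{gap}
Suppose that $s=s(X)>0$. Let $X^+$ be the set of all elements of the three copies of $G$ which have positive margin.
\begin{enumerate}
\item All margins have absolute value at least $s/2$.
\item Deleting an element of positive (negative) margin from $X$ lowers (raises) $s$ by one.
\item If $G$ is finite, then the margins for the triple $X^+$ have the same signs as those for $X$, and absolute value at least $(s+|X\sd X^+|)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
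Write a syzygy of least degree as $g\cdot(F_1,F_2,F_3)$ with coprime $F_i$ of degree $e_0$. Let $\tilde X$ consist of those lines of the $i$-th family which divide $F_i$, for $i=1,2,3$. By minimality, $g$ is the product of the lines of $X\sm\tilde X$.

Let $X^\circ\subseteq\tilde X$ be a triple, and mark its invariants by $^\circ$. If $\gamma\in\tilde X$, then $F_1=-F_2\ne0$ on $\ell_\gamma$, and this form vanishes at $a^\circ+b^\circ-r^\circ(\gamma)$ distinct points. Hence $\mu^\circ(\gamma)\ge\sigma^\circ/2-e_0$. If $\gamma\notin\tilde X$, then $F_3/f_3^\circ$ is nonzero on $\ell_\gamma$ and vanishes at $r^\circ(\gamma)$ points. Hence $\mu^\circ(\gamma)\le e_0-\sigma^\circ/2$. The same holds in the other two copies of $G$.

Taking $X^\circ=X\cap\tilde X$ and using (R1) gives (1) and $\tilde X=X^+$. Taking $X^\circ=\tilde X$ gives (3). The syzygy of least degree is unique up to a scalar. So deleting a line lowers $e$ if and only if the line divides $g$, which is (2).
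\end{proof}

\section{Extremal triples}\label{extremal}

The aim of this section is Theorem \ref{structure}. Until its statement, $G$ is a nontrivial finite abelian group of order $N$ with at most two generators.

\subsection{Peaks and levels}

\begin{defin}
Let $H\le G$ have order $R$. An \emph{$H$-peak} is a triple $\Pi$ of $H$-invariant sets with $\Delta(\Pi)=R^2/4$ whose margins are positive on $\Pi$ and negative outside $\Pi$.
\end{defin}

The number $t$ and the margins of an $H$-peak are odd multiples of $R/2$. Let $X$ be a triple with $q:=R-|X\sd\Pi|\ge0$. By (R1), $t-q/2$ is an integer, and
\begin{equation}\label{near}
\mu\ge q/2\ \text{ on }\Pi,\qquad \mu\le-q/2\ \text{ outside }\Pi,\qquad \Delta(X)\le q^2/4 .
\end{equation}

\begin{propo}\label{propA}
If $\Delta(X)\ge1$, then there is an $H$-peak $\Pi$ with $|H|-|X\sd\Pi|\ge2\sqrt{\Delta(X)}$.
\end{propo}

For a pair $(A,B)$ and an integer $\tau$, called a \emph{level}, put
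\begin{gather*}
C^-=\{r>\tau\},\qquad C^+=\{r\ge\tau\},\qquad c_\tau=a+b-2\tau,\\
\delta=\tau(a+b-\tau)-\sum_\gamma\min(\tau,r(\gamma)).
\end{gather*}
Pollard's inequality is the statement $\delta\le0$. Call a set $C$ \emph{intermediate} if $C^-\subseteq C\subseteq C^+$. Since $\sum\min(\tau,r)\le\tau c+\bad(A,B;C)$, every set $C$ satisfies
\begin{equation}\label{level}
\Delta(A,B,C)\le\delta+(t-\tau)^2,\qquad\text{where } t-\tau=(c_\tau-c)/2,
\end{equation}
with equality if and only if $C$ is intermediate.

\begin{defin}
The level $\tau$ is \emph{flat} if $\delta=0$ and $c_\tau-1\le|C^-|\le|C^+|\le c_\tau+1$. It is \emph{regular} if $C^-$ or $C^+$ is periodic, or if all intermediate sets are almost periodic.
\end{defin}

\begin{propo}\label{propB}
Every flat level is regular.
\end{propo}

If a level is regular and $|C^+\sm C^-|\le1$, then all intermediate sets are almost periodic. The \emph{dual} of $(A,B,\tau)$ is $(A,G\sm B,a-\tau)$. It has the same $\delta$, and its level sets are the complements of $C^\pm$. So flatness and regularity are invariant under duality.

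We prove the two propositions together by induction on $|G|$. \emph{From now on both are assumed for all smaller groups.} We apply them to subsets of cosets of a subgroup by translation.

\begin{lemma}\label{nonflat}
Assume Proposition \ref{propA} for $G$. Let $\tau$ be a level which is not flat, with $\delta\ge0$ and $|C^+|\le c_\tau+1$. Then there are an $H$-peak $(A^*,B^*,C^-)$ and an integer $t'\le\tau$ such that $\rho=|A\sd A^*|+|B\sd B^*|$ satisfies $\rho\le|H|-2$ and
\[ |C^-|+|H|=c_\tau+2(\tau-t')+\rho . \]
If $t'=\tau$, then $\delta=0$. In particular $C^-$ is periodic, and either its weight is at least $c_\tau+2$, or $\delta=0$ and $C^+$ is periodic.
\end{lemma}

\begin{proof}
We have $\delta\ge1$ or $|C^-|\le c_\tau-2$. So $X=(A,B,C^-)$ has $\Delta=\delta+(t-\tau)^2\ge1$. Take $\Pi$ from Proposition \ref{propA}, and put $t'=t-q/2$. Then $t'\le\tau<t+q/2$, and $t'<\tau$ if $\delta\ge1$. By \eqref{near} the third set of $\Pi$ is $C^-$. Thus $q=|H|-\rho$, which gives the formula. If $\rho\le1$, then $A$ or $B$ is $H$-invariant, and so is $r$.
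\end{proof}

\subsection{Dyson transforms near a peak}\label{setup}
After replacing $B$ and $C$ by $B+g$ and $C+g$, put
\[ I=A\cap B,\quad U=A\cup B,\quad A'=A\sm B,\quad B'=B\sm A,\quad O=G\sm U. \]
We call $(I,U)$ the \emph{transform} at $g$ and write $i(g)=|I|$. Then $r=r_{I,U}+r_{A',B'}$, and a direct count gives
\begin{align}
\Delta(I,U,C)&=\Delta(A,B,C)+\bad(A',B';C)\le(t-|I|)^2,\label{dyson}\\
\Delta(A',B',C)&=\Delta(A,B,C)+\textstyle\sum_{\gamma\in C}r_{I,O}(\gamma).\label{dyson2}
\end{align}

In this subsection we fix a transform and an $H$-peak $(I^*,U^*,C^*)$ with
\[ H\ne G,\qquad R=|H|,\qquad \rho:=|I\sd I^*|+|U\sd U^*|\le R-2. \]
Then $I^*\subseteq U^*$. Put $m=1_A+1_B$, $m^*=1_{I^*}+1_{U^*}$ and $\varepsilon=m-m^*$, so that $\sum|\varepsilon|=\rho$. A point with $\varepsilon>0$ is an \emph{extra}, and a point with $\varepsilon<0$ is a \emph{hole}. Let $t^*,r^*$ be the invariants of the peak, write $u_+=\max(u,0)$, and put
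\[ t'=(a+b-|C^*|-R+\rho)/2=t^*-R/2+\textstyle\sum\varepsilon_+ . \]

Fix a coset $Y$ of $H$ outside $C^*$. On $Y$, the function $k=t^*-R/2-r^*$ is a constant nonnegative multiple of $R$. For $\gamma\in Y$ write $\xi'=\gamma-\xi$ and $\nu=m^*(\xi)+m^*(\xi')-2$; the number $\nu$ depends only on the coset of $\xi$. Since $2r_{I,U}(\gamma)=\sum_\xi(m(\xi)+m(\xi')-2)_+$, the \emph{loss} $L=t'-r_{I,U}$ is
\begin{equation}\label{loss}
L(\gamma)=k+\tfrac12\sum_\xi\Big(\nu_++\varepsilon(\xi)_++\varepsilon(\xi')_+-\big(\nu+\varepsilon(\xi)+\varepsilon(\xi')\big)_+\Big).
\end{equation}
All summands are nonnegative.

A \emph{link} is an unordered pair $J=\{Z,Z'\}$ of cosets in $U^*\sm I^*$ with $Z+Z'=Y$. It is a \emph{loop} if $Z=Z'$. Its \emph{components} are the pairs $(A'\cap Z,B'\cap Z')$ and, unless it is a loop, $(A'\cap Z',B'\cap Z)$. Let $n_j$ be the sum of the two sizes in the $j$-th component and $r_j$ its representation function, with $r_2=0$ for a loop.

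Suppose that $Z\cup Z'$ contains $x_J$ extras and $\rho_J-x_J$ holes. Let $L_J(\gamma)$ be the number of ways to write $\gamma$ as an extra plus a hole from $Z\cup Z'$, and put $f_J=r_1+r_2-L_J$. Then $J$ contributes exactly $x_J+f_J$ to $r$.

A pair $\{\xi,\xi'\}$ outside the links satisfies
\[ (\nu+\varepsilon(\xi)+\varepsilon(\xi'))_+\le 1_A(\xi)1_B(\xi')+1_B(\xi)1_A(\xi')\le\nu_++\varepsilon(\xi)_++\varepsilon(\xi')_+ . \]
Hence the following inequalities hold on $Y$, for every link $J$:
\begin{gather}
L\ge k+\textstyle\sum_{J'} L_{J'},\label{lossJ}\\
t'-k+f_J-(\rho-\rho_J)\le r\le t'-k+\textstyle\sum_{J'}f_{J'}.\label{bounds}
\end{gather}
The upper bound also holds if there is no link.

For a loop we have $n_1=R-\rho_J$. For any other link we have $n_1+n_2=2R-\rho_J$, and taking complements in the second component gives
\begin{equation}\label{compl}
r_1+L_J\le r_{Z\sm B',\,Z'\sm A'}=r_2+n_1-(R-\rho_J).
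\end{equation}
The same holds with the two components exchanged.

\begin{lemma}\label{inner}
Let $C=\{r>t\}$ and $\Delta(A,B,C)\ge0$, and suppose that $q:=R-\rho-|C\sd C^*|\ge2$.
\begin{enumerate}
\item If $\Delta(A,B,C)\ge1$, then $C$ is periodic.
\item If $C=C^-$ for a flat level $\tau$, then this level is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{near} we have $C^*\subseteq C$, and so $t'=t-q/2$. Call $\gamma\in C$ \emph{covered} if it lies in a subset of $C$ of weight at least $c+2$. If all elements are covered, then $C$ is periodic by Theorem \ref{kneser}. The weight of $C^*$ is at least $c+q+\rho$. So we may fix an uncovered $\gamma\in C\sm C^*$.

Put $Y=\gamma+H$, $C_0=C\cap Y$, $c_0=|C_0|<R$ and $\lambda=\lfloor q/2\rfloor$. For a link $J$ let
\[ \kappa_J=(\rho-\rho_J)+|C\sm(C^*\cup Y)|,\qquad q_J=q+\kappa_J=R-\rho_J-c_0 . \]
Let $w_J$ be the number of pairs in its components with sum outside $C$, plus $\sum_{C_0}L_J$.

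We have $\Delta(I,U,C^*)\le(R-\rho)^2/4$. Inserting the elements of $C\sm C^*$ gives $\Delta(I,U,C)\le q^2/4-\sum_{C\sm C^*}L$. By \eqref{dyson}, \eqref{lossJ} and integrality,
\begin{equation}\label{budget}
kc_0+\sum_Jw_J\le\bad(A',B';C)+\sum_{C\sm C^*}L\le\frac{q^2}4-\Delta(A,B,C)\le\lambda(q-\lambda).
\end{equation}
By \eqref{bounds} we also have $\sum_Jf_J(\gamma)>k+q/2$.

\emph{Step 1: $k=0$.} Otherwise $k\ge R\ge q$, so $c_0\le q/4$ by \eqref{budget}. In each link choose a component with the largest $r_j(\gamma)$. It has $n_j\ge q+c_0$ by \eqref{compl}. Hence it contains at least $r_j(\gamma)(n_j/2-c_0)\ge3q\,r_j(\gamma)/8$ pairs with sum outside $C$. The chosen numbers $r_j(\gamma)$ add up to at least $3q/4$. So $\sum w_J\ge9q^2/32$, contradicting \eqref{budget}.

\emph{Step 2: if $\tau_J:=\min(f_J(\gamma),\lambda)$ is positive, then $w_J\ge\tau_J(q_J-\tau_J)$, and the inequality is strict unless $J$ is a loop.}

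Consider a triple $(P,Q,C_0)$ in three cosets of $H$, with invariants $t_0,r_0,\Delta_0$, and an integer $u\le\min(t_0,r_0(\gamma))$. Suppose that $\Delta_0>(t_0-u)^2$, that is, $\bad(P,Q;C_0)<u(2t_0-u)$. Then $\Delta_0\ge1$. Proposition \ref{propA} for $H$ and \eqref{near} give a set $\tilde C\subseteq Y$ and a number $q'\ge2(t_0-u)+2$ such that
\[ \gamma\in\tilde C,\qquad r_0\ge t_0+q'/2\ \text{ on }\tilde C,\qquad \tilde C\text{ has weight at least }c_0+q' . \]
If $f_J>q/2+\kappa_J$ on $\tilde C$, then $\tilde C\subseteq C$ by \eqref{bounds}. In that case $C^*\cup\tilde C$ covers $\gamma$, which is impossible.

For a loop take $(P,Q)=(A\cap Z,B\cap Z)$ and $u=x_J+\tau_J$. Then $r_0=x_J+f_J$, $t_0=x_J+q_J/2$, and $\Delta_0=q_J^2/4-w_J$ by \eqref{dyson2}. If $w_J<\tau_J(q_J-\tau_J)$, then $q'\ge\kappa_J+2$ and $f_J\ge(q_J+q')/2>q/2+\kappa_J$ on $\tilde C$. We have just excluded this.

For another link assume that $v=r_1(\gamma)-r_2(\gamma)\ge0$. Put $u_1=\min(r_1(\gamma),\lambda)$ and $u_2=(u_1-v)_+$. By \eqref{compl}, $n_1-c_0\ge q_J+v$ and $n_2-c_0\ge q_J-v$. So $n_j-c_0-2u_j\ge\kappa_J$ whenever $u_j>0$.

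Take for $(P,Q)$ such a component, and $u=u_j$. If $\tilde C$ existed, then \eqref{compl} would give $f_J\ge2r_j-n_j+R-\rho_J\ge q_J+q'$ on $\tilde C$, which is excluded. Therefore
\begin{align*}
w_J&\ge u_1(q_J+v-u_1)+u_2(q_J-v-u_2)\\
&\ge(u_1+u_2)q_J-2u_1u_2\ge\tau_J(q_J-\tau_J/2),
\end{align*}
because $\tau_J\le u_1+u_2\le q_J$.

\emph{Step 3.} The positive $\tau_J$ add up to at least $\lambda$, so Step 2 gives $\sum w_J\ge\lambda(q-\lambda)$. Thus \eqref{budget} consists of equalities. In particular $\Delta(A,B,C)\le\frac14$, which proves (1). Moreover there is just one link $J$ with $f_J(\gamma)>0$. It is a loop $\{Z\}$ with $\kappa_J=0$, and it contains all pairs of $A'\times B'$ with sum outside $C$.

\emph{Step 4.} In the situation of (2) we have $|t-\tau|\le\frac12$. By Step 3, $C=C^*\cup C_0$, and $r=r_{I,U}\le t'<\tau$ outside $C^*\cup Y$. On $Y$ we have
\[ r=t'-x_J+r_0+r_\circ , \]
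where $r_0$ belongs to $(A\cap Z,B\cap Z)$, and $r_\circ$ comes from the other links and vanishes outside $C_0$.

The other links have no extras or holes. By \eqref{compl}, the support of each of them is the sumset of a component with $n_j\ge R$. By Theorem \ref{kneser}, its complement in $Y$ is empty or a coset of a subgroup. Hence the nonempty set $Y_\circ=Y\cap\{r_\circ=0\}$ is a coset of a subgroup $H'\le H$.

Give $(A\cap Z,B\cap Z)$ the level $\tau_0=\tau-t'+x_J$, with level sets $C_0^\pm$. Then $c_{\tau_0}=c_\tau-|C^*|$ and $C_0^\pm\subseteq C^\pm$. Also $\Delta_0=q^2/4-\lambda(q-\lambda)=(t_0-\tau_0)^2$, so $\delta_0\ge0$ by \eqref{level}.

If $\delta_0=0$, then $C_0$ is intermediate and $C^+=C^*\cup C_0^+$. In this case we are done if $C_0^+$ is periodic, or if all intermediate sets for $\tau_0$ are almost periodic. By Proposition \ref{propB} and Lemma \ref{nonflat} for $H$, only one case remains: $C_0^-$ has a stabilizer $H''\neq0$ and weight at least $c_{\tau_0}+1$. Then $|C_0\sm C_0^-|\le|H''|$.

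Now $Y\sm C_0=Y_\circ\sm C_0^-$. If $H'\cap H''\neq0$, then $C$ is periodic. Otherwise every point of $Y\sm C_0$ has $|H''|-1$ translates under $H''$ in $C_0\sm C_0^-$, and different points have different translates. So $|Y\sm C_0|\le2$, and all intermediate sets are almost periodic.
\end{proof}

Call a flat level \emph{low} if $|C^+|\le c_\tau$, and \emph{wide} if $|C^+\sm C^-|=2$. A flat level which is neither has a low dual.

\begin{lemma}\label{boundary}
Let $\tau$ be a low or wide flat level. Suppose that $t'=\tau$, $C^*=\{r_{I,U}>\tau\}$ and $\min(\tau,r)=\min(\tau,r_{I,U})$. Then $\tau$ is regular.
\end{lemma}

\begin{proof}
Outside $C^*$, the set $C^+$ is given by $L=0$. Moreover $C^-=C^*\cup(A'+B')$ and $c_\tau=|C^*|+R-\rho$. If $\rho\le1$, then $r_{I,U}$ is $H$-invariant and $C^+$ is periodic. So let $\rho\ge2$.

Put $\omega=2$ in the low case and $\omega=1$ in the wide case. Call $\gamma\in C^-$ \emph{covered} if it lies in a set of weight at least $c_\tau+\omega$ which is contained in $C^+$ (low case) or in $C^-$ (wide case). If all elements of $C^-$ are covered, then $C^-$ or $C^+$ is periodic by Theorem \ref{kneser}. The elements of $C^*$ are covered. So fix an uncovered $\gamma\in C^-\sm C^*$, and put $Y=\gamma+H$.

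Suppose that $L$ vanishes somewhere on a coset. Then \eqref{loss} shows that $k=0$, that $\nu\le0$ at all holes, and that $\nu\ge0$ at all extras. Consequently:
\begin{itemize}
\item[$(*)$] In a coset which meets $C^+\sm C^*$, the points outside $C^+$ are exactly the sums of an extra and a hole.
\end{itemize}
In the same way, every representation of $\gamma$ in $A'\times B'$ belongs to a link. In the low case $|Y\sm C^+|\ge\rho$. So by $(*)$ there are at least two extras and two holes in that case. In both cases $\rho\ge2\omega$.

Let $J$ be a link which represents $\gamma$. By Theorem \ref{kneser}, every component representing $\gamma$ has $n_j<R-\rho+\omega$; otherwise its sumset together with $C^*$ would cover $\gamma$.

Suppose that $J$ is not a loop. The larger $n_j$ is at least $R-\rho/2$. So only one component represents $\gamma$, say the first. By \eqref{compl}, $n_1\ge R-\rho_J+1$. Thus the level is low, $\rho_J=\rho$, and $n_1=R-\rho+1$.

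By \eqref{compl}, a point of $Y\sm C^+$ then has just one representation in $(Z\sm B')\times(Z'\sm A')$. By $(*)$ this representation involves a hole, which is not in $A\cup B$. So $(A\cap Z)+(B\cap Z')\subseteq C^+$. These two sets contain the first component and all extras, so $\gamma$ is covered, a contradiction.

Hence $J$ is a loop $\{Z\}$, and $\kappa=\rho-\rho_J<\omega$. At most $\kappa\rho_J<\rho$ sums of an extra and a hole lie outside $Y$. A second coset meeting $C^+\sm C^*$ would have at least $\rho$ points outside $C^+$. So $(*)$ gives $C^+\subseteq C^*\cup Y$. Also $L=L_J$ on $Y$.

Give $(A\cap Z,B\cap Z)$ the level $\tau_0=x_J$. Its representation function is $x_J+r_1-L$, and $r_1$ vanishes where $L>0$. So $\delta_0=0$, $C_0^+=C^+\cap Y$, $\gamma\in C_0^-\subseteq C^-$, and $c_{\tau_0}=R-\rho+\kappa$.

If $\tau_0$ is not flat, then Lemma \ref{nonflat} shows that $C_0^+$ is periodic, since $\gamma$ is not covered. Then $C^+$ is periodic. If $\tau_0$ is flat, then it is regular. In the low case $|C_0^+\sm C_0^-|\le1$, and in the wide case $C_0^-=C^-\cap Y$. Either way $\tau$ is regular.
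\end{proof}

\subsection{Pairs without useful transforms}

\begin{lemma}\label{terminal}
Let $\tau\ge1$ be a flat level which is wide or satisfies $|C^-|\ge c_\tau$, and let $a+b\le N$ and $\tau<\min(a,b)$. Suppose that the transform at every $g\in A-B$ satisfies $i(g)\ge\tau$ and $A'+B'\subseteq C^-$. Then $\tau$ is regular.
\end{lemma}

\begin{proof}
If $\tau=1$, then $C^+=A+B$ has $a+b-1$ elements. If it is not periodic, apply Theorem \ref{kemperman}. In type (I) the set $C^-$ is periodic. In types (II) and (IV), every intermediate set is a union of cosets together with a progression or with a coset minus a point. So it is almost periodic.

Let $\tau\ge2$. Since $\delta=0$,
\begin{equation}\label{tail}
\sum_{\gamma\notin C^-}r(\gamma)=\tau(\tau+c_\tau-|C^-|)>0 .
\end{equation}
Let $\gamma=\alpha+\beta$ be any element of $(A+B)\sm C^-$, and put $V=A-B$. By hypothesis, every $g\in V$ satisfies $\alpha\in B+g$ or $\beta+g\in A$. Thus
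\begin{equation}\label{union}
A\cup(\gamma-B)=V+\beta,\qquad r(\gamma)=a+b-|V| .
\end{equation}
If this common value were $\tau$, then $C^+=A+B$ would have $c_\tau+\tau$ elements. So it is smaller, and $C^-=C^+=:C$. We may assume that $C$ is not periodic; then neither is $A$ or $B$.

If $V$ is periodic, put $H=\St(V)$. Otherwise $r(\gamma)=1$, and $(A,-B)$ is of type (IV) because $i$ does not take the value $1$; let $H$ be the subgroup from Theorem \ref{kemperman}. In both cases $|V+H|=|A+H|+|B+H|-|H|$. So by \eqref{union} the sets $A+H$ and $\gamma-B+H$ share exactly one coset $Z$.

We claim that $Z$ and $\gamma-Z$ are the only cosets which are partly filled by $A$ and $B$ respectively. In the periodic case, \eqref{union} shows that all other cosets are full or empty. In type (IV), each of the two sets has one partly filled coset, with at least two elements, and the claim follows from $r(\gamma)=1$.

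Let $A_0,B_0$ be the parts of $A,B$ in these cosets, of sizes $a_0,b_0$. The coset $Y=A_0+B_0+H$ does not depend on $\gamma$, and $r=r_{A_0,B_0}$ on $Y$. So $C\sm Y=(A+B)\sm Y$, and this set is $H$-invariant. By Theorem \ref{kneser} in $G/H$, it has at least $a+b-a_0-b_0$ elements.

Therefore the level $\tau$ of $(A_0,B_0)$ has $\delta_0\ge0$, and both its level sets equal $C\cap Y$, which has at most $a_0+b_0-2\tau+1$ elements. If $H\neq G$, then Proposition \ref{propB} or Lemma \ref{nonflat} for $H$ shows that $C$ is almost periodic.

It remains to exclude $H=G$. Since $|V|<a+b\le N$, we are then in type (IV), and we may assume that $B=G\sm A$. Now $r(\gamma)=|A\sm(\gamma-A)|$, and $\psi_A(g)=i(g)\ge\tau$ for all $g\ne0$. The set $G\sm C=\{r\le1\}$ has $2\tau+c_\tau-|C|\ge3$ elements. Any two of them satisfy $\psi_A(\gamma-\gamma')\le r(\gamma)+r(\gamma')$. So $\tau=2$ and $r=1$ on $G\sm C$. By \eqref{tail}, this set has four elements $\gamma_1,\dots,\gamma_4$.

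The reflection $\phi_j(\xi)=\gamma_j-\xi$ preserves membership in $A$, except that it exchanges one element $\alpha_j\in A$ with one element $\beta_j\notin A$. As $\psi_A\ge2$ away from $0$, the $\alpha_j$ are distinct and so are the $\beta_j$. For distinct $j,k,l$ we have $\phi_j\phi_k\phi_l(\alpha_j)=\phi_l\phi_k(\beta_j)$. The left side lies in $A$ unless $\alpha_j+\alpha_k=\gamma_l$. The right side lies outside $A$ unless $\beta_j+\beta_l=\gamma_k$. So one of these two equations holds.

Choose the numbering so that $\alpha_1+\alpha_2\neq\gamma_3$. Then $\beta_1+\beta_3=\gamma_2$ and $\beta_2+\beta_3=\gamma_1$. Neither sum is $\gamma_4$, so $\alpha_1+\alpha_4=\gamma_3=\alpha_2+\alpha_4$, a contradiction.
\end{proof}

\subsection{The induction}
A transform is \emph{proper} if $|I|<\min(a,b)$. A proper transform increases $\Phi=(2a-N)^2+(2b-N)^2$, while taking complements preserves $\Phi$.

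Section \ref{setup} requires $H\ne G$. Suppose that a peak as in that section has $H=G$. Then either $C^*=G$, or the peak is $(\emptyset,G,\emptyset)$ and $t'=|I|$. In all applications below, the first case makes the set in question equal to $G$, hence periodic. The second case does not occur, since $|I|>t'$.

\begin{proof}[Proof of Proposition \ref{propA}]
Let $\Delta(X)\ge1$, and apply Lemma \ref{gap} to a web for $G$. Put $s^+=s(X)+|X\sd X^+|$. By (R1), $\Delta(X^+)\ge\Delta(X)$, with equality only if $X=X^+$. By (R2), the three sets of $X^+$ have the same stabilizer $H$.

Suppose that $H\neq0$. The image $\bar X$ of $X^+$ in $G/H$ has $\Delta(\bar X)>0$ and trivial stabilizers, and it consists of its elements of positive margin. If $\Delta(\bar X)\ge1$, then by induction and \eqref{near} it would be a peak for a nonzero subgroup. So $\Delta(\bar X)=\frac14$, and $X^+$ is an $H$-peak.

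If $s^+>|H|$, then all margins of $\bar X$ have absolute value at least $\frac32$; in particular $H\ne G$. The level $\bar t+\frac12$ is then flat, with both level sets equal to $\bar C$. So $\bar C$ is almost periodic, and $\bar A$ is periodic by (R2), which is absurd. Hence $|H|\ge s^+$, and $X^+$ is the required peak.

Now choose a counterexample with $\Delta$ maximal, and subject to this with $\Phi$ maximal. Then $H=0$. By \eqref{near}, $X^+$ is also a counterexample, so $X=X^+$. By \eqref{dyson}, $i(g)\neq t$ for all $g$.

Suppose that some proper transform has $i(g)>t$. Then $(I,U,C)$ is not a counterexample, by \eqref{dyson} and the choice of $X$. Lemma \ref{inner}(1) shows that $C$ is periodic, a contradiction. The same applies to $(A,G\sm B,G\sm C)$.

So $i$ takes only the values $\min(a,b)$ and $(a+b-N)_+$. By (R3) and symmetry we may assume that $a+b\le N$ and $a\le b$. Every translate of $A$ is then contained in $B$ or disjoint from it, so $A-A\subseteq\St(B)=0$. Thus $r\le1$. All margins have absolute value at least $1$, so $C$ is $\emptyset$ or $G$. This contradicts $H=0$.
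\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
We use downward induction on $\Phi$. We may assume that $(a+b-N)_+<\tau<\min(a,b)$, since otherwise $C^+=G$ or $C^-=\emptyset$. A \emph{move} is a proper transform with $i(g)>\tau$.

Suppose that some move has $A'+B'\not\subseteq C^-$. Then $\Delta(I,U,C^-)\ge1$, and Proposition \ref{propA} and Lemma \ref{inner}(2) apply. So we may assume that this happens neither for the level nor for its dual. By duality we may also assume that $\tau$ is low or wide.

Suppose that there is a move. Since $r_{I,U}\le r$, the level $\tau$ of $(I,U)$ has $\delta\ge0$, and its level sets are contained in $C^\pm$. If its $\delta$ is $0$, then $\min(\tau,r)=\min(\tau,r_{I,U})$.

If this level is flat, then it is regular by induction and has the same $C^+$. In the low case it is low, and in the wide case it has the same $C^-$. So $\tau$ is regular for $(A,B)$. If it is not flat, apply Lemma \ref{nonflat} to $(I,U)$. If $t'=\tau$, use Lemma \ref{boundary}. If $t'<\tau$, use Lemma \ref{inner}(2); this is possible because $C=C^-$ has $t\ge\tau$, so that $q=2(t-t')\ge2$.

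Finally suppose that there is no move. Pass to the dual level, and then replace both sets by their complements if $a+b>N$. The second operation adds $N-a-b$ to $r$, $i$ and $\tau$, and preserves $C^\pm$ and $A'+B'$. Now $i(g)\ge\tau$ for all $g\in A-B$. If $i(g)>\tau$, then $A'+B'\subseteq C^-$ by our assumption. If $i(g)=\tau$, then $r_{I,U}\le\min(\tau,r)$, and both sides have the sum $\tau(a+b-\tau)$. So they are equal, and again $A'+B'\subseteq C^-$. Lemma \ref{terminal} applies.
\end{proof}

\subsection{The structure theorem}

\begin{theor}\label{structure}
Let $\Gamma$ be a finitely generated abelian group whose torsion subgroup has at most two generators. Let $X$ be a triple of nonempty sets in $\Gamma$ with $\Delta(X)\ge0$, all of whose elements have margin at least $1$. Then there is a finite subgroup $H\neq0$ such that $X+H=(A+H,B+H,C+H)$ either equals $X$, or is an $H$-peak with at most $|H|$ more elements than $X$.
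\end{theor}

\begin{proof}
First let $\Gamma$ be finite. Assume that $X$ is not invariant under any nonzero subgroup. It suffices to find a triple $X'\supseteq X$ with
\[ \Delta(X')\ge\max(1,\ |X'\sm X|^2/4). \]
Indeed, Proposition \ref{propA} then gives an $H$-peak $\Pi$ with $|X\sd\Pi|\le|H|$. By \eqref{near} we have $X\subseteq\Pi$. Since $X$ is not $H$-invariant, no coset is missing entirely, so $\Pi=X+H$.

Suppose that there is no such $X'$. By (R1), $\Delta(X)\le\frac14$ and all margins outside $X$ are at most $0$. Moreover each copy of $\Gamma$ has at most one element of margin $0$. So the level $\lceil t\rceil$ is flat, with $C^-=C$ and $|C^+\sm C^-|\le1$. By Proposition \ref{propB}, $\psi_C(h)\le1$ for some $h\neq0$.

None of $A,B,C$ is invariant under $h$, since otherwise all three would be, by (R2). If $\alpha\notin A$ and $\alpha+h$ or $\alpha-h$ lies in $A$, then $\alpha$ has margin $0$ by (R2). Hence $A$ is an $h$-invariant set minus one point $\alpha_0$ of margin $0$. The same holds for $B$, and for $C$ because $\psi_A(h)=1$. Let $\beta_0,\gamma_0$ be the missing points.

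The function $r$ is an $h$-invariant function plus the indicator function of $\alpha_0+\beta_0$. As $r(\gamma_0+h)>r(\gamma_0)$, we get $\alpha_0+\beta_0=\gamma_0+h\in C$. Inserting $\alpha_0$ and $\beta_0$ therefore raises $\Delta$ by $1$, a contradiction.

In general write $\Gamma=\Gamma_0\times\ZZ^k$ with $\Gamma_0$ finite. For a large prime $p$, choose a homomorphism $\ZZ^k\to\ZZ/p\ZZ$ which kills no nonzero $\ZZ^k$-component of an element of $A-A$, $B-B$, $C-C$ or $(A+B)-((A+B)\cup C)$, or of the two sets analogous to the last one. The image of $X$ in $\Gamma_0\times\ZZ/p\ZZ$ satisfies the hypotheses. The subgroup $H$ found there has order at most $\sigma<p$. So it lies in $\Gamma_0$, and the conclusion lifts to $\Gamma$.
\end{proof}

\section{Intersection lattices and freeness}

For a triple $X$ in $K^*$, let $\Ac(X)$ consist of the lines $xyz=0$ and of the lines of $X$ in the web for $K^*$. These are the complete triangular arrangements. A derivation $xp_1\partial_x+yp_2\partial_y+zp_3\partial_z$ lies in $D(\Ac(X))$ if and only if $(p_1-p_3,p_3-p_2,p_2-p_1)$ is zero or a syzygy of $X$, compare \cite[Section 2]{MV} and \cite[Lemma 2.2]{AAS}.

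So $\mdr(\Ac(X))=e(X)+1$, and the discriminant of $\chi_0$ is $4\Delta(X)$. The arrangement is free if and only if $\Delta(X)\ge0$ and $s(X)=2\sqrt{\Delta(X)}$.

Suppose that $X$ is invariant under a subgroup of $K^*$ of order $R$, and let $X^R$ be its image under $\xi\mapsto\xi^R$. Since $S$ is free over $K[x^R,y^R,z^R]$,
\begin{equation}\label{cover}
s(X)=R\,s(X^R),\qquad\Delta(X)=R^2\Delta(X^R),
\end{equation}
see also \cite[Prop.\ 3.1]{AAS}.

\begin{proof}[Proof of Theorem \ref{complete}(1)]
The lattice isomorphism shows that $\Bc$ is complete triangular as well. So $\Ac=\Ac(X_1)$ and $\Bc=\Ac(X_2)$ for triples $X_i$ in $K_i^*$, and there is a bijection $X_1\to X_2$ which preserves the relations $\alpha\beta=\gamma$ in both directions. We prove that $s(X_1)=s(X_2)$ by induction on $\sigma$.

If $a\ge b+c$, then $e(X_i)=b+c$. So we may assume that $a,b,c$ satisfy the strict triangle inequalities. If some element has a margin of absolute value at most $\frac12$, then $s(X_i)\in\{0,1\}$ by Lemma \ref{gap}, and $s(X_i)\equiv\sigma \pmod 2$. If some element has margin at most $-1$, then deleting it gives $\Delta>1$. So $s(X_i)>0$, and Lemma \ref{gap}(2) and induction apply. Thus we may assume that all elements have margin at least $1$.

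The pairs of corresponding elements form a triple $X$ in a finitely generated subgroup $\Gamma$ of $K_1^*\times K_2^*$, and $X$ has the same relations. Take $H$ from Theorem \ref{structure}, and put $R=|H|$ and $W=X+H$, writing $\Gamma$ additively. Let $\pi$ be either projection. We claim that $\pi$ is injective on $H$ and on each set of $W$, and creates no new relations in $W$.

If $\pi$ were not injective on $H$, then $X$ would miss at least half of each coset in $W$. There are at least three such cosets, and this contradicts $|W\sm X|\le R$.

A new relation $\pi(\alpha)\pi(\beta)=\pi(\gamma)$ in $W$ gives $R^2$ new relations between the three cosets involved. Each of them must contain an element of $W\sm X$, and each such element occurs in $R$ of them. Two elements from different cosets occur in a common one. So one coset would lie entirely in $W\sm X$, which is impossible.

Finally, every element of $W$ occurs in some relation, because every element of $X$ does. So two elements of one set with the same image would give a new relation. This proves the claim.

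Hence $\pi_1(W)^R$ and $\pi_2(W)^R$ have the same relations. They have $\Delta\ge0$ and at most $\sigma/R+1<\sigma$ elements. By induction and \eqref{cover}, $s(\pi_1W)=s(\pi_2W)$. If $W=X$, we are done. Otherwise $W$ is an $H$-peak, so $s(\pi_iW)\ge R$, and all its elements have positive margin. By Lemma \ref{gap} and (R1), $s(X_i)=s(\pi_iW)-|W\sm X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}(2)]
Call $X$ free if $\Ac(X)$ is free. We show by induction on $\sigma$ that a free triple is joined to the empty one by single insertions and deletions through free triples.

If $a\ge b+c$, then freeness means that $T=bc$. In this case we may delete first $B$ and $C$, and then $A$. So assume the strict triangle inequalities.

Suppose that some element has margin $\mu\le\frac12$, and delete it. If $\mu\le0$, then $\mu\le-s/2$. So $\Delta$ becomes at least $(s+1)^2/4$, and the new triple is free by Lemma \ref{bundle}. If $\mu=\frac12$, then $s=1$, and the new triple has $s=\Delta=0$ by Lemma \ref{gap}.

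Otherwise take $W=X+H$ from Theorem \ref{structure}. If $W\neq X$, then $s(W)\ge R$ and $s(X)=s(W)-|W\sm X|$ as above. On the other hand, $s(X)=2\sqrt{\Delta(X)}\le R-|W\sm X|$ by \eqref{near}. So equality holds, and by (R1) and \eqref{near} all triples between $X$ and $W$ are free.

By \eqref{cover} and induction, $W^R$ is joined to the empty triple. Take the preimages of the triples in this chain. Two consecutive preimages are free, they differ by $R$ elements of one set having equal margins, and their values of $s$ differ by $R$. Insert these elements one at a time. Both $\Delta$ and $s^2/4$ are quadratic polynomials with leading coefficient $\frac14$ in the number of inserted elements. They agree at both ends, hence throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Rename the two arrangements so that $\Ac$ is free, with exponents $1,d_1,d_2$ where $d_1\le d_2$, and $\Bc$ is not free. One of them is dual to points on a cubic. By Lemma \ref{bundle}, $d:=\mdr(\Bc)<d_1$, so $n\ge2d+3$. Let $\theta\in D(\Bc)$ realize this degree. We first recall three known inequalities, compare \cite{Dim} and \cite{Abe}, with proofs that are valid in every characteristic.

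(a) \emph{$m_p\le d$ for all intersection points $p$.} Let $\partial_p$ be the constant derivation in the direction of $p$, and let $g$ be the product of the lines not through $p$. Then $g\partial_p$ is logarithmic, and applying this to $\Ac$ gives $n-m_p\ge d_1>d$. So $\theta$ is not a multiple of $\partial_p$ modulo $\theta_E$. Thus $\det(\theta_E,\partial_p,\theta)$ is a nonzero form of degree $d+1$, and it is divisible by the $m_p$ lines through $p$. If $m_p=d+1$, then $\theta_E,g\partial_p,\theta$ is a basis of $D(\Bc)$ by Saito's criterion, which is impossible.

(b) \emph{$4\le n_\ell\le d+1$ for all lines $\ell$ of the arrangement.} Modify $\theta$ by a multiple of $\theta_E$ so that it kills the equation of $\ell$. By minimality it restricts to a nonzero derivation $\bar\theta$ of the Ziegler multirestriction of $\Bc$ to $\ell$. The corresponding multirestriction of $\Ac$ has exponents $d_1,d_2$ by \cite{Z89}.

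If $n_\ell\le3$, then the two multirestrictions are isomorphic, a contradiction. In both of them, the least degree of a logarithmic multiple of the Euler derivation is $n-n_\ell$, and this is at least $d_1>d$. So $\det(\theta_E,\bar\theta)$ is a nonzero binary form of degree $d+1$ with $n_\ell$ distinct zeros.

(c) \emph{A line $\ell\notin\Ac$ meets $\Ac$ in at least $d_1+1$ points.} Otherwise the polynomial $\chi_0$ of $\Ac\cup\{\ell\}$ is negative at $d_1$. Lemma \ref{bundle} then gives $\mdr(\Ac\cup\{\ell\})<d_1=\mdr(\Ac)$, which is absurd.

Suppose that the cubic is the union of a line and a smooth conic. By (a), at least $d+3$ of the dual points lie on the conic. The corresponding lines have $n_\ell\ge d+2$, contradicting (b).

Suppose that the cubic is irreducible. Then $m_p\le3$ for all $p$. By (b), $n=2d+3$ and all intersection points are triple points. Comparing with $\chi_0$ gives $n(n-1)/3=n-1+(n-1)^2/4$, so $n=9$. The lattice is that of the affine plane of order three, and three of its triple points cover all nine lines.

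So in all remaining cases, every line of $\Ac$ passes through one of three points $p_1,p_2,p_3$. By (a) these points are distinct and $3\le m_{p_i}\le d$. By (b) and (c) they are not collinear. If the three sides of their triangle belong to $\Ac$, then Theorem \ref{complete}(1) gives $d=d_1$, a contradiction.

Suppose that the side $p_1p_2$ is missing, and that $j$ of the other two sides belong to $\Ac$. The missing side meets $\Ac$ in $m_{p_3}+2-j$ points. By (a) and (c) we get $j=0$ and $m_{p_3}=d=d_1-1$. By symmetry, all three points have multiplicity $d$. Hence $n=3d$ and $d_2=2d-2$, and $\chi_0$ shows that there are $d^2$ further triple points. So any two lines from different pencils meet on a line of the third.

The three pencils of $\Ac$ are therefore cosets of a subgroup of $K^*$ of order $d$, and the characteristic of $K$ does not divide $d$. If the corresponding three points of $\Bc$ were collinear, then its pencils would be cosets of an additive subgroup of $K$ of order $d$, which is impossible. So both $\Ac$ and $\Bc$ are projectively equivalent to $(x^d-y^d)(y^d-z^d)(z^d-x^d)=0$. This is the final contradiction.
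\end{proof}

\section{Examples}\label{examples}

\subsection{Free but not inductively free}
Let $N\ge8$ and identify $G=\ZZ/N\ZZ$ with the $N$-th roots of unity in $\CC$. Put
\[ X=\big(G\sm\{0,1\},\ G\sm\{0,3\},\ \{0,1,3,4\}\big). \]
Then $\sigma=2N$, $\Delta(X)=0$, and all elements of $X$ have margin at least $1$. The syzygy $(x^N-z^N,z^N-y^N,y^N-x^N)$ has coprime entries, so there is none of smaller degree. Thus $\Ac(X)$ is free with exponents $1,N+1,N+1$.

A line of $X$ with margin $\mu$ has $N+2-\mu$ intersection points, and the sides of the triangle have at most $N$. No line has $N+2$ points, so $\Ac(X)$ is not inductively free. In Theorem \ref{structure} we have $H=G$, and $X+H$ has exactly $|H|$ more elements than $X$. So the bound there is sharp.

\subsection{The hypotheses}
For general $g\in\CC$ and for $g^2=-1$, the triples
\[ \big(\{1,g,-g\},\ \{1,g,-g\},\ \{g^2,g,-g\}\big) \]
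have the same relations, and $4\Delta=-3$. The corresponding arrangements have $\mdr=6$ and $\mdr=5$ respectively \cite[Prop.\ 4.1]{AAS}. So the roots have to be real in Theorem \ref{complete}(1).

The lattice of the reflection arrangement of $G(3,3,3)$ has a free realization over $\CC$ and a non-free one over $\mathbb{F}_3$ \cite{Z90}. So the field has to be fixed in Theorem \ref{main}, in contrast to Theorem \ref{complete}(1).

\end{document}
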